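\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newreptheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tn}{\textnormal}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\R}{\mbb{R}}
\newcommand{\zf}{\tn{ZF}}
\newcommand{\zfc}{\tn{ZFC}}
\newcommand{\ad}{\tn{AD}}
\newcommand{\pfa}{\tn{PFA}}
\newcommand{\Hom}{\tn{Hom}}
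\newcommand{\HOD}{\tn{HOD}}
\newcommand{\OD}{\tn{OD}}
\newcommand{\HC}{\tn{HC}}
\newcommand{\Col}{\tn{Col}}
\newcommand{\Ord}{\tn{Ord}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title[On the Solovay sequence of the derived model]
 {On the Solovay sequence of the derived model under $\pfa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We combine Woodin's $\Sigma^2_1$ basis theorem with guessing models
to prove a conjecture of Wilson:
If $\pfa$ holds and $\lambda$ is a limit of Woodin cardinals, then
the $\theta_0$ of the derived model at $\lambda$ is less than $\lambda^+$.
In fact the derived model satisfies $\theta_\alpha<\Theta$ for every
$\alpha\le\omega_2^V$ (Theorem~\ref{solovay_theorem}).
We assume no form of mouse capturing and nothing about the cofinality
of $\lambda$.
The main step is to show that the $\Sigma^2_1$ sets of the derived model
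become ${<}\lambda$-universally Baire once $\omega_1$ is collapsed
(Theorem~\ref{main_theorem}).
Finally, from $\pfa$ and a proper class of Woodin cardinals we get that
collapsing $\omega_1$ makes every $(\Sigma^2_1)^{\tn{uB}}$ set of reals
universally Baire (Theorem~\ref{global_theorem}).
\end{abstract}

\maketitle

\section{Introduction}

Woodin's derived model theorem attaches a model $D(V,\lambda)$ of $\ad^+$
to each limit of Woodin cardinals $\lambda$.
This paper asks how the Proper Forcing Axiom affects that model.

Models of determinacy are measured by their Solovay sequences
\cite{solovay}.
For a set of reals $A$, let $\theta(A)$ be the supremum of the ordinals
onto which $\R$ can be mapped by a function that is $\OD$ from $A$.
Let $\theta_0=\theta(\emptyset)$.
If $\theta_\alpha<\Theta$, let $\theta_{\alpha+1}=\theta(A)$ for any $A$
of Wadge rank $\theta_\alpha$, and take suprema at limits.
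The $\Theta$ of $D(V,\lambda)$ is always at most $\lambda^+$.
The following is Conjecture~1.2 of \cite{lt}.

\begin{conjecture}[Wilson]
\label{wilson_conj}
Assume $\pfa$ and let $\lambda$ be a limit of Woodin cardinals.
Then $\theta_0^{D(V,\lambda)}<\lambda^+$.
\end{conjecture}

We prove the conjecture by showing that the Solovay sequence
cannot stop at $\theta_0$:

\begin{reptheorem}{solovay_theorem}
Assume $\pfa$ and let $\lambda$ be a limit of Woodin cardinals.
Then for every $\alpha\le\omega_2^V$, the ordinal
$\theta_\alpha^{D(V,\lambda)}$ is defined and
$$\theta_\alpha^{D(V,\lambda)}<\Theta^{D(V,\lambda)}\le\lambda^+.$$
In particular, Conjecture~\ref{wilson_conj} is true.
\end{reptheorem}

Here is what was known.
Wilson proved the conjecture when $\lambda$ has countable cofinality
(see Section~2 of \cite{ltw}).
Levinson and Trang \cite{lt} proved its analogue for the smaller
``old'' derived model, and proved it for $D(V,\lambda)$ assuming that this
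model satisfies mouse capturing.
Levinson, Trang, and Wilson \cite{ltw} showed from $\pfa$ that
$\Theta^{D(V,\lambda)}<\lambda^+$ if $\lambda$ has countable cofinality
and the Largest Suslin Axiom fails in $D(V,\lambda)$.
They also obtained $\ad_\R$ in $D(V,\lambda)$ for regular $\lambda$,
again from a form of mouse capturing.
The core model induction gives \textit{some} models with long Solovay
sequences from $\pfa$ \cite{trang_guessing}.
This does not decide the matter, because $\theta_0<\Theta$ need not pass
from a model of determinacy to a larger one.

Theorem~\ref{solovay_theorem} comes from a result about trees.
In its statement, $\R^*$ is the set of reals of the derived model and
$A^*$ is the reinterpretation of $A$ as a subset of $\R^*$.
Small extensions are defined in Section~\ref{sec_prelim}.

\begin{reptheorem}{main_theorem}
Assume $\pfa$ and let $\lambda$ be a limit of Woodin cardinals.
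Let $V[h]$ be a small extension by $\Col(\omega,\omega_1)$ and let $A$ be
${<}\lambda$-universally Baire in $V[h]$.
Let $U\subseteq\R^*$ be $\Sigma^2_1(A^*)$ in $D(V,\lambda)$.
Then there are trees $T,S\in V[h]$ such that
$$p[T]\cap\R^*=U\quad\mbox{and}\quad p[S]\cap\R^*=\R^*\setminus U.$$
\end{reptheorem}

The tree $T$ is due to Woodin and does not need $\pfa$.
The point is the tree $S$.
Woodin obtained such trees by collapsing past a strong cardinal
(see \cite{steel_dm}).
Wilson obtained them from failures of covering when $\lambda$ is weakly
compact or measurable \cite{wilson_thesis,wilson_ub}.
We have neither of these hypotheses.
There is also a global version:

\begin{reptheorem}{global_theorem}
Assume $\pfa$ and that there is a proper class of Woodin cardinals.
Let $h$ be $\Col(\omega,\omega_1)$-generic over $V$.
In $V[h]$, every set of reals that is $(\Sigma^2_1)^{\tn{uB}}$ in a
universally Baire parameter is universally Baire.
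Its reinterpretation in any generic extension of $V[h]$ is defined there
by the same formula from the reinterpreted parameter.
\end{reptheorem}

The central idea is taken from Goldberg and Hathaway \cite{gh}.
They show that $(\Sigma^2_1)^{\tn{uB}}$ statements pass down from $V$ to
$\HOD$: the basis theorem supplies a definable witness with definable
trees, and the trees make the witness universally Baire in the inner model.
We run this argument with a different target, namely the generic
extensions of the transitive collapse $\bar M$ of a guessing model
(Lemma~\ref{downward}).
For this we prove that $\bar M$ contains a large part of a relativized
$\HOD$ of a determinacy model (Lemma~\ref{fullness}).
We then show that the uncollapse map induces a wellfounded ultrapower of
that $\HOD$ (Lemma~\ref{ultrapower}), and we read off $S$ from the
ultrapower embedding.

Several steps have older relatives.
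Hulls that contain all the relevant mice are basic to the core model
induction \cite{steel_pfa}, and Trang \cite{trang_guessing} uses guessing
models in that setting.
Where those arguments use condensation for mice, we use
Lemma~\ref{reflection}, which is modeled on Woodin's stationary tower
proof of $(\Sigma^2_1)^{\tn{uB}}$ generic absoluteness.
Putting a minimal witness to illfoundedness into the hull is a device
from the proofs of the covering lemma by Jensen and by Mitchell and
Schimmerling \cite{ms}.
Lemma~\ref{tree_lemma} is a form of Woodin's argument for strong cardinals.

Levinson, Trang, and Wilson conjecture more generally that $\pfa$ implies
$\Theta^{D(V,\lambda)}<\lambda^+$ and $D(V,\lambda)\models\ad_\R$
\cite[Conjecture~1.1]{ltw}.
We do not settle this.
Our guessing models have size $\omega_1$, and the forcing that adds the
parameter $A$ has to be a subset of the model.
So the next case is the following:

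\begin{question}
Does Theorem~\ref{main_theorem} hold with $\Col(\omega,\omega_2)$
in place of $\Col(\omega,\omega_1)$?
\end{question}

\section{Preliminaries}
\label{sec_prelim}

Reals are elements of ${}^\omega\omega$.
We write $\HC$ for the hereditarily countable sets and treat subsets of
$\HC$ as sets of reals by the usual coding.
The symbols $\omega_1$ and $\omega_2$ always refer to $V$.
Until Section~\ref{sec_global}, fix a limit of Woodin cardinals $\lambda$.

A set of reals $A$ is \textit{${<}\lambda$-universally Baire} iff $A=p[T]$
for some pair of trees $T,S$ that project to complements in every
extension by a poset of size $<\lambda$.
It is enough to have, for each $\zeta<\lambda$, a pair that works for
$\Col(\omega,\zeta)$.
The \textit{reinterpretation} of $A$ in such an extension is the
projection of $T$ there. It does not depend on the pair.

A \textit{tower} is a sequence $\langle\mu_n:n<\omega\rangle$ such that,
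for some ordinal $Z$, each $\mu_n$ is a countably complete ultrafilter on
${}^nZ$ and $\mu_{n+1}$ projects to $\mu_n$.
It is \textit{wellfounded} iff whenever $E_n\in\mu_n$ for all $n$, there
is some $f$ with $f\restriction n\in E_n$ for all $n$.
This fails iff there are functions $F_n:{}^nZ\to\Ord$ such that
$F_{n+1}(t)<F_n(t\restriction n)$ for $\mu_{n+1}$-almost all $t$.
A set $A$ is in $\Hom_\eta$ iff there is a system
$\langle\nu_t:t\in{}^{<\omega}\omega\rangle$ of $\eta$-complete measures,
forming a tower along each real, such that
$$A=\{x:\langle\nu_{x\restriction n}:n<\omega\rangle
 \mbox{ is wellfounded}\}.$$
Let $\Hom_{<\lambda}=\bigcap_{\eta<\lambda}\Hom_\eta$.

By the L\'evy--Solovay theorem, the $\eta$-complete measures on ${}^nZ$ in
an extension by a poset of size $<\eta$ are exactly the ones generated by
$\eta$-complete measures of the ground model.
Also, every ordinal valued function of the extension agrees almost
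everywhere with a function of the ground model.
We identify a measure with the measure it generates.

\begin{fact}[Martin, Solovay, Steel, Woodin]
\label{hom_fact}
The following hold:
\begin{itemize}
\item[1)] $\Hom_{<\lambda}$ is the class of ${<}\lambda$-universally Baire
sets, and it equals $\Hom_\eta$ for all large enough $\eta<\lambda$.
\item[2)] If a system of $\eta$-complete measures defines
$A\in\Hom_{<\lambda}$, where $2^{\aleph_0}<\eta<\lambda$, then it defines
the reinterpretation of $A$ in every extension by a poset of size $<\eta$.
\item[3)] $\Hom_{<\lambda}$ is closed under complements, countable unions,
continuous preimages, and projections.
Its members are determined and have scales coded in $\Hom_{<\lambda}$.
\item[4)] If $A\in\Hom_{<\lambda}$ has reinterpretation $A'$ in an
extension $V'$ by a poset of size $<\lambda$, then
$\langle\HC,\in,A\rangle\preceq\langle\HC^{V'},\in,A'\rangle$.
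\end{itemize}
\end{fact}
\begin{proof}
See \cite{steel_dm} or \cite{larson_tower}.
\end{proof}

By 3), the sets in $\Hom_{<\lambda}$ have Wadge ranks.
If the rank of $B_0$ is at most that of $B_1$, then $B_0$ is Wadge
reducible to $B_1$ or to its complement.

Fix a $G$ that is $\Col(\omega,{<}\lambda)$-generic over $V$.
A \textit{small extension} is a model $V[g]$, where $g$ is generic over
$V$ for a poset in $V_\lambda$ and $g\in V[G\restriction\alpha]$ for some
$\alpha<\lambda$.
Let $\R^*$ and $\HC^*$ be the unions of the $\R$ and the $\HC$ of the
small extensions.
If $V'$ is a small extension and $A\in\Hom_{<\lambda}^{V'}$, let $A^*$ be
the union of the reinterpretations of $A$ in the larger small extensions.
By Fact~\ref{hom_fact},
\begin{equation}\label{elem}
\langle\HC^{V'},\in,A\rangle\preceq\langle\HC^*,\in,A^*\rangle.
\end{equation}
Let $\Hom^*$ be the collection of all these sets $A^*$.
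The old derived model is
$$D:=L(\R^*,\Hom^*).$$
The derived model $D(V,\lambda)$ is $L(\R^*,\mc{A})$, where $\mc{A}$
consists of all $B\subseteq\R^*$ in $V(\R^*)$ such that
$L(B,\R^*)\models\ad^+$.

\begin{fact}[Woodin]
\label{dm_fact}
The following hold:
\begin{itemize}
\item[1)] Both $D$ and $D(V,\lambda)$ satisfy
$\zf+\ad^++V=L(\mc{P}(\R))$.
In both, the set of reals is $\R^*$ and the Suslin-co-Suslin sets are
the members of $\Hom^*$.
\item[2)] Let $V'$ be a small extension, $A\in\Hom_{<\lambda}^{V'}$, and
$z\in\HC^{V'}$.
Suppose $\langle\HC^*,\in,A^*,B\rangle\models\varphi[z]$ for some set of
reals $B\in D$.
Then $\langle\HC^{V'},\in,A,B\rangle\models\varphi[z]$ for some
$B\in\Hom_{<\lambda}^{V'}$.
\end{itemize}
\end{fact}
\begin{proof}
For $D$, including 2), see Sections 6 and 7 of \cite{steel_dm}.
For $D(V,\lambda)$, see \cite{woodin_sem}.
\end{proof}

\begin{remark}
\label{symmetric}
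Let $V'$ be a small extension.
Then $V[G]$ is a $\Col(\omega,{<}\lambda)$ extension of $V'$ that gives
the same $\R^*$, $\Hom^*$, and derived models.
Call a set or class \textit{symmetric over $V'$} iff it is definable in
$V[G]$ from $\R^*$, the class $V$, and members of $V'$.
For example, both derived models are symmetric over $V$.
By homogeneity, any statement about objects symmetric over $V'$ is decided
over $V'$ by the empty condition.
In particular, a set of ordinals that is symmetric over $V'$ is in $V'$.
\end{remark}

Next we recall what we need from $\ad^+$, which includes $\tn{DC}_\R$.
A set of reals is $\Sigma^2_1(A)$ iff it has the form
$$\{x:(\exists B\subseteq\R)\,
 \langle\HC,\in,A,B\rangle\models\varphi[x]\}.$$
Restricting $B$ to universally Baire sets gives the sets that are
$(\Sigma^2_1)^{\tn{uB}}$ in the parameter $A$.

\begin{definition}
A set of reals $A$ is \textit{self-scaled} iff $A$ and its complement have
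scales whose sequences of norm relations are definable over
$\langle\HC,\in,A\rangle$ without parameters.
\end{definition}

Every $A_0\in\Hom_{<\lambda}$ is a section of a self-scaled set in
$\Hom_{<\lambda}$.
Indeed, let $A_{n+1}\in\Hom_{<\lambda}$ code scales on $A_n$ and its
complement, and take $\{\langle n\rangle^\frown x:x\in A_n\}$.
By (\ref{elem}), if $A$ is self-scaled, then $A^*$ is self-scaled in both
derived models.

\begin{fact}[Woodin]
\label{basis_fact}
Assume $\zf+\ad^++V=L(\mc{P}(\R))$ and let $A$ be self-scaled.
\begin{itemize}
\item[1)] Every $\Sigma^2_1(A)$ set has a $\Sigma^2_1(A)$ scale.
\item[2)] Let $x\in\R$. If
$\langle\HC,\in,A,B\rangle\models\varphi[x]$ for some $B\subseteq\R$,
then this holds for some $B$ that is $\Delta^2_1(A,x)$.
\item[3)] The set of pairs of reals $(x,y)$ such that $y$ is $\OD$ from
$A$ and $x$ is $\Sigma^2_1(A)$.
\end{itemize}
\end{fact}
\begin{proof}
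For 1) and 2), see Theorem~7.1 and Lemma~7.2 of \cite{steel_dm}.
Part 3) follows from $\Sigma_1$ reflection; see \cite{steel_trang}.
\end{proof}

\begin{remark}
Goldberg and Hathaway \cite[Section 6]{gh} point out that Lemma~7.2 of
\cite{steel_dm} is only correct when scales on the parameter and its
complement are included in the parameter.
This is why we ask that $A$ be self-scaled.
They also note that the proof of the version with a set parameter seems not
to be in print.
Conjecture~\ref{wilson_conj} and the inequality $\theta_0<\Theta$ only
need the case $A=\emptyset$.
\end{remark}

The witnesses given by 2) are Suslin-co-Suslin by 1).
Hence $D$ and $D(V,\lambda)$ agree about $\Sigma^2_1(A)$ statements when
$A\in\Hom^*$ is self-scaled, and so for all $A\in\Hom^*$.

Finally, here is the only consequence of $\pfa$ that we use.

\begin{definition}
Let $X\preceq H(\chi)$, where $|X|=\omega_1\subseteq X$.
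\begin{itemize}
\item[1)] $X$ is \textit{guessing} iff whenever $d\subseteq z\in X$ and
$d\cap y\in X$ for all countable $y\in X$, there is some $d'\in X$ with
$d'\cap X=d\cap X$.
\item[2)] $X$ is \textit{internally stationary} iff $X\cap[X]^\omega$ is
stationary in $[X]^\omega$.
\end{itemize}
\end{definition}

\begin{fact}[Viale, Wei\ss]
\label{guessing_fact}
Assume $\pfa$. For each regular $\chi\ge\omega_2$, there are stationarily
many $X\preceq H(\chi)$ that are guessing and internally stationary.
\end{fact}
\begin{proof}
See \cite{viale_weiss} and \cite{cox_viale}.
The models can even be taken to be internally club.
\end{proof}

\section{Parameters added by collapsing $\omega_1$}
\label{sec_param}

Let $\mbb{P}=\Col(\omega,\omega_1)$.
From now until the proof of Theorem~\ref{main_theorem}, fix a small
extension $V[h]$ by $\mbb{P}$ and a self-scaled
$A\in\Hom_{<\lambda}^{V[h]}$.
In this section we replace $A$ by a parameter $W_\infty$ that does not
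depend on $h$ and that has approximations in $V$.
We do not assume $\pfa$ until Section~\ref{sec_guessing}.

Let $\delta$ be the least Woodin cardinal.
Fix a regular $\eta$ with $\delta<\eta<\lambda$ such that
$\Hom_\eta=\Hom_{<\lambda}$ holds in $V$ and is forced by $\mbb{P}$.
Fix a name $\dot A$ for $A$ that is forced to be in $\Hom_{<\lambda}$, and
a name for a system of $\eta$-complete measures defining it.
Only $\omega_1$ many measures of $V$ can appear in that system.
So there are $\eta$-complete measures
$\langle\mu_\xi:\xi<\omega_1\rangle\in V$ and a name
$\dot c\in H(\omega_2)$ for a function from ${}^{<\omega}\omega$ to
$\omega_1$ such that $\langle\mu_{\dot c(t)}:t\in{}^{<\omega}\omega\rangle$
is forced to define $\dot A$.

For $\alpha\le\omega_1$, let
$$W_\alpha:=\{s\in{}^\omega\alpha:
 \langle\mu_{s(n)}:n<\omega\rangle\mbox{ is a wellfounded tower}\}.$$
This definition can be read in any extension by a poset of size $<\eta$.
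Without a superscript, it is read in $V$.
When $\alpha$ is countable, an enumeration of $\alpha$ turns $W_\alpha$
into the intersection of a closed set with a $\Hom_\eta$ set.
So $W_\alpha\in\Hom_{<\lambda}$ for $\alpha<\omega_1$, and $\mbb{P}$
forces that $W_{\omega_1}$, as computed in the extension, is in
$\Hom_{<\lambda}$.

\begin{lemma}
\label{w_infty}
There is a set $W_\infty\in D$ that is symmetric over $V$ and has the
following properties:
\begin{itemize}
\item[1)] Let $V'$ be a small extension by a poset of size $\le\delta$ that
contains a $V$-generic filter on $\mbb{P}$.
Then $W_{\omega_1}^{V'}\in\Hom_{<\lambda}^{V'}$ and
$(W_{\omega_1}^{V'})^*=W_\infty$.
\item[2)] $A^*=\{x\in\R^*:
\langle\dot c_h(x\restriction n):n<\omega\rangle\in W_\infty\}$.
\end{itemize}
\end{lemma}
\begin{proof}
For each $V$-generic $k\subseteq\mbb{P}$ in $\HC^*$, let
$W(k)=(W_{\omega_1}^{V[k]})^*$.
If $V'$ is as in 1) and $k\in V'$, then $W_{\omega_1}^{V'}$ is the
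reinterpretation of $W_{\omega_1}^{V[k]}$ by Fact~\ref{hom_fact}.
So it is in $\Hom_{<\lambda}^{V'}$ and $(W_{\omega_1}^{V'})^*=W(k)$.
Taking $V'=V[k][k']$, we see that $W(k)=W(k')$ when $k$ and $k'$ are
mutually generic.
For any two $V$-generic filters in $\HC^*$ there is a third one in $\HC^*$
that is mutually generic with each.
So $W(k)$ does not depend on $k$, and we call it $W_\infty$.
This definition shows that $W_\infty$ is symmetric over $V$.
Part 2) follows from (\ref{elem}).
\end{proof}

Let $\mbb{Q}_{<\delta}$ be the countable stationary tower
\cite{larson_tower}.
A generic $K\subseteq\mbb{Q}_{<\delta}$ gives an elementary embedding
$j:V\to M$ with critical point $\omega_1$ and $j(\omega_1)=\delta$,
where $M$ is transitive and closed under $\omega$-sequences in $V[K]$.
Every element of $M$ has the form $j(f)(j[z])$ with $z\in V_\delta$.
If $\mc{S}\subseteq[z]^\omega$ is a stationary set in $K$, then
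$j[z]\in j(\mc{S})$.
The next lemma is essentially Steel's (see Section~4 of \cite{steel_dm}).

\begin{lemma}
\label{tower_lemma}
Let $K$ and $j:V\to M$ be as above.
Then $\Hom_{<\lambda}^{V[K]}\subseteq j(\Hom_{<\lambda})$, and entry number
$\omega_1$ of $j(\langle W_\alpha:\alpha<\omega_1\rangle)$ is
$W_{\omega_1}^{V[K]}$.
\end{lemma}
\begin{proof}
Let $\nu\in V$ be an $\eta$-complete measure and let $E\in j(\nu)$.
Write $E=j(f)(j[z])$, where $f$ has domain in $V_\delta$ and takes values
in $\nu$.
The intersection $E'$ of the values of $f$ is in $\nu$, and
$j(E')\subseteq E$.
So $j[\nu]$ generates $j(\nu)$.

Now let $\langle\nu_n:n<\omega\rangle\in V[K]$ be a tower of
$\eta$-complete measures of $V$.
We claim that it is wellfounded in $V[K]$ iff
$\langle j(\nu_n):n<\omega\rangle$ is wellfounded in $M$.
Suppose it is wellfounded and $E_n\in j(\nu_n)$ for all $n$.
Pick $E'_n\in\nu_n$ with $j(E_n')\subseteq E_n$, and pick $f$ with
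$f\restriction n\in E_n'$ for all $n$.
Then $j\circ f\in M$ and $(j\circ f)\restriction n\in E_n$ for all $n$.
Suppose instead that it is illfounded.
This is witnessed by functions $F_n\in V$, and the functions $j(F_n)$
witness illfoundedness in $M$.

Since $j$ fixes the ordinals below $\omega_1$, the claim gives the second
assertion.
It also shows that a set defined in $V[K]$ by a system
$\langle\nu_t\rangle$ of $\eta$-complete measures is defined in $M$ by
$\langle j(\nu_t)\rangle$.
Such a set is therefore in $j(\Hom_\eta)=j(\Hom_{<\lambda})$.
\end{proof}

It is convenient to work in a model generated by a single set of reals.
Let $U_\infty\in D$ be the set of reals that code pairs $(\varphi,z)$ such
that $\langle\HC^*,\in,W_\infty,B\rangle\models\varphi[z]$ for some set of
reals $B\in D$. Let
$$D_0:=L(U_\infty,\R^*).$$
This model is symmetric over $V$, and $W_\infty\in D_0$.

\begin{lemma}
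\label{definable_trees}
Every $\Sigma^2_1(A^*)$ set of $D$ has the form $p[T]\cap\R^*$ for a tree
$T$ on $\omega\times\Ord$ that is definable from $A^*$ in $D_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{w_infty}, every $\Sigma^2_1(A^*)$ set of $D$ is in $D_0$.
So all the witnesses given by Fact~\ref{basis_fact} 2) are in $D_0$, and
$D_0$ agrees with $D$ about $\Sigma^2_1(A^*)$ statements.
Hence a $\Sigma^2_1(A^*)$ scale of $D$ is definable from $A^*$ in $D_0$.
Let $T$ be the tree of such a scale.
\end{proof}

\section{Local definability}
\label{sec_local}

In this section we show that ordinal definability over a structure of size
$\omega_1$ reflects to its countable substructures in $V$.

\begin{definition}
A \textit{structure} is a sequence
$\fa=\langle\gamma,R_n\rangle_{n<\omega}$, where $\gamma$ is an ordinal and
each $R_n\subseteq\gamma\times\gamma$.
Let $r$ be a real.
\begin{itemize}
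\item[1)] A \textit{thread} for $r$ in $\fa$ is a sequence
$\langle u_n:n<\omega\rangle$ with $(u_n,u_{n+1})\in R_{r(n)}$ for all $n$.
\item[2)] A \textit{ranking} of $r$ in $\fa$ is a sequence of functions
$f_n:\gamma\to\Ord$ such that $f_{n+1}(v)<f_n(u)$ whenever
$(u,v)\in R_{r(n)}$.
\end{itemize}
For $Y,b\subseteq\gamma$, let $\fa_Y$ and $b_Y$ be the images of
$\fa\restriction Y$ and $b\cap Y$ under the transitive collapse of $Y$.
\end{definition}

A real cannot have both a thread and a ranking.

A \textit{level} is a set of the form $J_\beta(B,\R)$, where
$B\subseteq\R$ and $\beta\ge1$.
Here $J_1(B,\R)$ is the rudimentary closure of $\HC\cup\{\HC,B\}$.
Under $\ad+\tn{DC}_\R$ every level is $\OD$, because it is determined by
$\beta$ and the Wadge rank of $B$.
A \textit{code} for a level $\mc{J}$ is the pullback of the satisfaction
relation of $\mc{J}$ along a surjection $\rho:\R\to\mc{J}$ such that
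$\rho(\langle0\rangle^\frown x)=x$ for all $x$.
We regard a code as a set of reals.

\begin{definition}
Let $W\subseteq\HC$, let $B\subseteq\R$, and let $\fa$ be a structure whose
universe $\gamma$ is countable.
Call a level a \textit{$B$-level} iff it has $W$ as an element and has a
code that is Wadge reducible to $B$ or to its complement.
\begin{itemize}
\item[1)] $C_B(W,\fa)$ is the set of $b\subseteq\gamma$ that are definable
in some $B$-level from $W$, $\fa$, and ordinals.
\item[2)] $I_B(W,\fa)$ is the set of reals $r$ for which there are a
$B$-level $\mc{J}$ and a ranking $\langle f_n:n<\omega\rangle$ of $r$ in
$\fa$ such that each $f_n$ is an element of $\mc{J}$ definable in $\mc{J}$
from $W$, $\fa$, and ordinals.
\end{itemize}
\end{definition}

Under $\tn{DC}_\R$, being a code for a level is a first order property of
$\langle\HC,\in,E\rangle$.
It says that $E$ is the satisfaction relation of an extensional structure
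with no infinite descending sequence, that this structure has exactly the
true reals, named as required, and that it satisfies the sentence
describing the $J$-hierarchy over $\HC$ and a set of reals.
A countable sequence of elements of a coded level is given by one real.
It follows that the relations $b\in C_B(W,\fa)$ and $r\in I_B(W,\fa)$ are
defined over $\langle\HC,\in,W,B\rangle$ by fixed formulas.
So (\ref{elem}) and Fact~\ref{dm_fact} apply to them.

\begin{lemma}
\label{counting}
Work in $V$. Let $W\in\Hom_{<\lambda}$ and let $\fa$ be a countable
structure. Then
$$C(W,\fa):=\bigcup\{C_B(W,\fa):B\in\Hom_{<\lambda}\}$$
has size at most $\omega_1$.
\end{lemma}
\begin{proof}
Fix $B\in\Hom_{<\lambda}$.
In $D$, each member of $C_{B^*}(W^*,\fa)$ is $\OD$ from $W^*$ and $\fa$.
So this set is wellorderable in $D$, and by $\ad$ it is countable there.
By (\ref{elem}), $C_B(W,\fa)$ is countable in $V$.
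The sets $C_B(W,\fa)$ increase with the Wadge rank of $B$, and the union
of a chain of countable sets has size at most $\omega_1$.
\end{proof}

For the rest of this section, let $\fa\in V$ be a structure with universe
$\gamma$, where $\omega_1\le\gamma<\omega_2$.
It is countable in $D_0$. Let
$$N(\fa):=\HOD^{D_0}_{\{W_\infty,\fa\}}.$$
This is an inner model of $\zfc$ that has $\fa$ as an element.
By Remark~\ref{symmetric}, it is a definable class of $V$.

\begin{lemma}
\label{localization}
The following hold, with $C_B$ and $I_B$ computed in $D$:
\begin{itemize}
\item[1)] If $b\subseteq\gamma$ is in $N(\fa)$, then
$b\in C_B(W_\infty,\fa)$ for some $B\in D$.
\item[2)] If a real $r\in V$ has a ranking in $\fa$ by functions that
belong to $N(\fa)$, then $r\in I_B(W_\infty,\fa)$ for some $B\in D$.
\end{itemize}
\end{lemma}
\begin{proof}
We start with 2).
Fix an ordinal $\beta_0$ above the ranges of the functions in the ranking,
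and let $\mc{F}={}^\gamma\beta_0\cap N(\fa)$.
The tree of attempts to build a ranking of $r$ from members of $\mc{F}$ is
in $D_0$ and is wellorderable there.
By absoluteness it has a branch $\langle f_n:n<\omega\rangle\in D_0$.
Choose $\beta$ so large that each member of $\mc{F}$ is definable in
$J_\beta(U_\infty,\R^*)$ from $W_\infty$, $\fa$, and ordinals.

Let $H$ consist of the elements of $J_\beta(U_\infty,\R^*)$ that are
definable there from $U_\infty$, $W_\infty$, reals, and the least ordinal
parameters needed to define the $f_n$.
Every element of $J_\beta(U_\infty,\R^*)$ is definable from $U_\infty$, a
real, and ordinals, so $H$ is an elementary substructure.
In $D_0$ it is a surjective image of $\R^*$.
So the transitive collapse of $H$ is a level with a code $B\in D_0$.
The collapse fixes $W_\infty$ and $\fa$, and it sends the $f_n$ to a
ranking of $r$.
Hence $r\in I_B(W_\infty,\fa)$.

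For 1), form the same hull with $b$ in place of the $f_n$.
The collapse fixes $b$.
\end{proof}

In the next lemma, $Y$ ranges over the countable subsets of $\gamma$ in $V$
for which $Y\cap\omega_1$ is an ordinal.
Note that the last clause of 2) is about all of $\fa$, not just $\fa_Y$.

\begin{lemma}
\label{reflection}
The following hold in $V$:
\begin{itemize}
\item[1)] Let $b\subseteq\gamma$ be in $N(\fa)$.
Then $b_Y\in C(W_{Y\cap\omega_1},\fa_Y)$ for club many $Y$.
\item[2)] Let $r$ be a real that has a ranking in $\fa$ by functions that
belong to $N(\fa)$.
Then for club many $Y$ there is some $B\in\Hom_{<\lambda}$ such that
$r\in I_B(W_{Y\cap\omega_1},\fa_Y)$ and no member of
$I_B(W_{Y\cap\omega_1},\fa_Y)$ has a thread in $\fa$.
\end{itemize}
\end{lemma}
\begin{proof}
In each case, suppose that the set $\mc{S}$ of counterexamples $Y$ is
stationary.
Choose a small extension $V[K]$ by $\mbb{Q}_{<\delta}$ with $\mc{S}\in K$,
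and let $j:V\to M$ be the generic embedding.
Let $Y=j[\gamma]$, so that $Y\in j(\mc{S})$.
We have $Y\cap j(\omega_1)=\omega_1$ and $j(\fa)_Y=\fa$.
Let $W=W_{\omega_1}^{V[K]}$.
By Lemma~\ref{tower_lemma}, $W$ is the set that $M$ calls
$W_{Y\cap j(\omega_1)}$.
By Lemma~\ref{w_infty}, $W\in\Hom_{<\lambda}^{V[K]}$ and $W^*=W_\infty$.
Also, $M$ and $V[K]$ have the same $\HC$, and $\fa$ belongs to it.

For 1), Lemma~\ref{localization} and Fact~\ref{dm_fact} give some
$B\in\Hom_{<\lambda}^{V[K]}$ such that $b\in C_B(W,\fa)$ in $V[K]$.
By Lemma~\ref{tower_lemma}, $B\in j(\Hom_{<\lambda})$.
Since $j(b)_Y=b$, this shows that $Y\notin j(\mc{S})$, a contradiction.

For 2), we get in the same way some
$B\in\Hom_{<\lambda}^{V[K]}\subseteq j(\Hom_{<\lambda})$ such that
$j(r)=r\in I_B(W,\fa)$ in $V[K]$, and hence in $M$.
Let $r'$ be any member of $I_B(W,\fa)$.
By (\ref{elem}), $r'\in I_{B^*}(W_\infty,\fa)$ in $D$.
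So $r'$ has a ranking $\langle f_n:n<\omega\rangle$ in $\fa$ such that each
$f_n$ is $\OD$ in $D$ from $W_\infty$ and $\fa$.
Each $f_n$ is symmetric over $V$, so it is in $V$ and we may apply $j$ to
it.
By elementarity, applied for each $n$ separately,
$\langle j(f_n):n<\omega\rangle$ is a ranking of $r'$ in $j(\fa)$.
So $r'$ has no thread in $j(\fa)$.
Thus $Y\notin j(\mc{S})$, which is again a contradiction.
\end{proof}

\section{Guessing models and $\HOD$}
\label{sec_guessing}

From now on assume $\pfa$.
Fix a formula $\varphi$ and let
$$U:=\{x\in\R^*:(\exists B\in\mc{P}(\R^*)\cap D)\,
 \langle\HC^*,\in,A^*,B\rangle\models\varphi[x]\}.$$

\begin{definition}
\label{def_tau}
In $V[h]$, let $\tau$ be the set of triples $(\xi,q,\sigma)\in V_\lambda$
such that $\xi$ is an infinite ordinal, $\sigma$ is a
$\Col(\omega,\xi)$-name for a real, and $q\in\Col(\omega,\xi)$ forces the
following:
there is no ${<}\lambda$-universally Baire $B$ with
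$\langle\HC,\in,A',B\rangle\models\varphi[\sigma]$, where $A'$ is the
reinterpretation of $A$.
\end{definition}

Let $\dot\tau\subseteq V_\lambda$ be a $\mbb{P}$-name for the set defined
from $\dot A$ in this way.
Fix a bijection $e:\lambda\to V_\lambda$ in $V$.
Let $\fa$ be the structure with universe $\lambda$ in which
$$R_0=\{(u,v):e(u)\in e(v)\},\qquad R_1=\{(u,u):e(u)\in\dot\tau\},$$
and the other relations are empty.

Let $\chi$ be a large regular cardinal.
By Fact~\ref{guessing_fact}, fix an internally stationary guessing model
$X\preceq H(\chi)$ that contains $\lambda$, $\dot A$, $\dot c$, $\dot\tau$,
$e$, $\Hom_{<\lambda}$, and $\langle W_\alpha:\alpha<\omega_1\rangle$.
Let
$$\pi:\bar M\to H(\chi)$$
be the inverse of the transitive collapse of $X$.
Let $\bar\lambda$, $\bar\fa$, and $\bar V$ be the preimages of $\lambda$,
$\fa$, and $V_\lambda$.
Then $\omega_1<\bar\lambda<\omega_2$.
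Since $X\cap H(\omega_2)$ is transitive, $\pi$ fixes $\dot c$, $\mbb{P}$,
and every condition in $\mbb{P}$. Let
$$N:=N(\bar\fa).$$
By decoding $\bar\fa$, we see that $\bar V$, $\pi^{-1}(e)$, and
$\pi^{-1}(\dot\tau)$ are in $N$.
In particular $\dot c\in N$.

\begin{lemma}
\label{fullness}
Every subset of $\bar V$ that is in $N$ is in $\bar M$.
Hence $V_{\bar\lambda}^N=\bar V$.
\end{lemma}
\begin{proof}
Because $\pi^{-1}(e)$ is in both models, it suffices to consider a set
$b\subseteq\bar\lambda$ in $N$.
Let $d=\pi[b]$ and let $y\in X$ be countable.
We will show that $d\cap y\in X$.

Since $X$ is internally stationary, there is a countable $Y'\in X$ with
$y\cap\lambda\subseteq Y'\subseteq\lambda$ such that $Y=\pi^{-1}[Y']$ is in
the club given by Lemma~\ref{reflection} 1) for $\bar\fa$ and $b$.
Let $\alpha=Y\cap\omega_1$.
We have $\bar\fa_Y=\fa_{Y'}$ and $b_Y=d_{Y'}$, so
$$d_{Y'}\in C(W_\alpha,\fa_{Y'}).$$
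The set on the right is an element of $X$.
It has size at most $\omega_1$ by Lemma~\ref{counting}, so it is a subset
of $X$.
Thus $d_{Y'}\in X$.
Since $Y'\in X$, we get $d\cap Y'\in X$, and so $d\cap y\in X$.

Since $X$ is guessing, there is some $d'\in X$ with $d'\cap X=d$.
Then $b=\pi^{-1}(d')\in\bar M$.
The last assertion follows by induction on rank.
\end{proof}

By this lemma we can form the ultrapower $N^*$ of $N$ by the extender
derived from $\pi$.
Its elements are the classes $[f,u]$, where $f\in N$ is a function with
domain $\bar\lambda$ and $u<\lambda$.
Membership is given by
$$[f,u]\in[f',u']\iff(u,u')\in\pi(\{(v,v'):f(v)\in f'(v')\}),$$
and equality is defined in the same way.
This construction takes place in $V$.
Since $N\models\zfc$, \L o\'s's theorem holds and we get an elementary
embedding $i:N\to N^*$.

The model $X$ does not contain all the reals, so the usual argument from
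countable closure does not show that $N^*$ is wellfounded.
This is the reason for the second part of Lemma~\ref{reflection}.

\begin{lemma}
\label{ultrapower}
The model $N^*$ is wellfounded.
Taking it to be transitive, we have $i(\bar\lambda)=\lambda$,
$V_\lambda^{N^*}=V_\lambda$, $i\restriction\bar V=\pi\restriction\bar V$,
and $i(\pi^{-1}(\dot\tau))=\dot\tau$.
\end{lemma}
\begin{proof}
Suppose $\langle[f_n,u_n]:n<\omega\rangle\in V$ is a descending sequence of
ordinals of $N^*$.
We may assume that each $f_n$ is ordinal valued. Let
$$E_n:=\pi(\{(v,v'):f_{n+1}(v')<f_n(v)\})\in X.$$
Then $(u_n,u_{n+1})\in E_n$ for all $n$.
Since $X$ is internally stationary, some countable element of $X$ contains
every $E_n$.
So there is a structure $\fb=\langle\lambda,R'_m\rangle_{m<\omega}\in X$
whose even numbered relations are the relations of $\fa$, in order, and
whose odd numbered relations include every $E_n$.
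Let $r\in V$ be a real such that $R'_{r(n)}=E_n$ for all $n$.
Then $r$ has a thread in $\fb$.
Note that $r$ need not be in $X$.

Let $\bar\fb=\pi^{-1}(\fb)$.
The $f_n$ form a ranking of $r$ in $\bar\fb$, and they belong to
$N\subseteq N(\bar\fb)$.
Choose $Y$ in the club given by Lemma~\ref{reflection} 2) for $\bar\fb$ and
$r$ such that $\pi[Y]\in X$.
Then $\bar\fb_Y=\fb_{\pi[Y]}$ and $W_{Y\cap\omega_1}$ are in $X$.
So the function
$$B\mapsto I_B:=I_B(W_{Y\cap\omega_1},\bar\fb_Y)$$
on $\Hom_{<\lambda}$ is in $X$.
By the choice of $Y$, fix $B_1\in\Hom_{<\lambda}$ such that $r\in I_{B_1}$
and no member of $I_{B_1}$ has a thread in $\bar\fb$.

Consider the sets $B\in\Hom_{<\lambda}$ such that some member of $I_B$ has
a thread in $\fb$.
The set $B_1$ is one of them.
By elementarity, $X$ contains such a set $B_0$ of least Wadge rank,
together with a real $r_0\in I_{B_0}$ and a thread
$\langle v_n:n<\omega\rangle$ for $r_0$ in $\fb$.
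By minimality, $I_{B_0}\subseteq I_{B_1}$, so $r_0\in I_{B_1}$.
But $\langle\pi^{-1}(v_n):n<\omega\rangle$ is a thread for $r_0$ in
$\bar\fb$.
This contradicts the choice of $B_1$.

So $N^*$ is wellfounded.
If $f:\bar\lambda\to\bar\lambda$ is in $N$, then $f\in\bar M$ and
$[f,u]=[\tn{id},\pi(f)(u)]$.
It follows that $[\tn{id},u]=u$ for all $u<\lambda$, that
$i(\bar\lambda)=\lambda$, and that $i$ agrees with $\pi$ on $\bar\lambda$
and on the relations on $\bar\lambda$ that are in $N$.
In particular $i(\bar\fa)=\fa$.
The remaining assertions follow by decoding $\bar\fa$ and $\fa$, using that
$\bar V=V_{\bar\lambda}^N$.
\end{proof}

\section{A tree for the complement (main theorem)}
\label{sec_main}

We first need a version of Vop\v{e}nka's theorem in which the poset is
given in advance.

\begin{lemma}
\label{vopenka}
Let $\mbb{S}\in\bar V$ be a poset and let $V[g]$ be a small extension by
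$\mbb{S}$.
Every set of ordinals that is $\OD$ in $D_0$ from $W_\infty$, $\bar\fa$,
and $g$ belongs to $N[g]$.
\end{lemma}
\begin{proof}
Let the set be $E=\{\beta<\beta_0:D_0\models\psi(\beta,g)\}$, where we
suppress $W_\infty$, $\bar\fa$, and ordinal parameters.
In $D_0$, put $(\beta,p)$ into $\dot E$ iff $\beta<\beta_0$,
$p\in\mbb{S}$, and there is a countable family of dense subsets of
$\mbb{S}$ such that $\psi(\beta,g')$ holds for every filter $g'$ that
contains $p$ and meets them all.
Then $\dot E\in N$.
We claim that $\beta\in E$ iff $(\beta,p)\in\dot E$ for some $p\in g$.

By Remark~\ref{symmetric}, for a $V$-generic $g'\in\HC^*$ the assertion
$D_0\models\psi(\beta,g')$ is equivalent to a statement about $V[g']$, and
the statement does not depend on $g'$.
So some $p\in g$ is such that all $V$-generic $g'\in\HC^*$ containing $p$
agree with $g$ about $\psi(\beta,\cdot)$.
The poset $\mbb{S}$ and the family of its dense subsets in $V$ are
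countable in $D_0$.
So if $\beta\in E$, then $(\beta,p)\in\dot E$.
Conversely, suppose $(\beta,p')\in\dot E$ with $p'\in g$.
In $D_0$, build a $V$-generic $g'$ that contains $p$ and $p'$ and meets the
dense sets witnessing $(\beta,p')\in\dot E$.
Then $\psi(\beta,g')$ holds, and so $\beta\in E$.
\end{proof}

By Lemma~\ref{definable_trees}, fix a tree $T$ that is definable from $A^*$
in $D_0$ such that
$$p[T]\cap\R^*=U.$$
The set $A^*$ is definable from $W_\infty$, $\dot c$, and $h$, and
$\dot c\in N$.
So $T\in N[h]$ by Lemma~\ref{vopenka}.

Both $\pi$ and $i$ fix $\mbb{P}$ and its conditions.
So they lift in $V[h]$ to elementary embeddings
$$\pi:\bar M[h]\to H(\chi)[h]\quad\mbox{and}\quad i:N[h]\to N^*[h].$$
Let $\bar\tau=\pi^{-1}(\dot\tau)_h$.
Then $\bar\tau\in\bar M[h]\cap N[h]$ and $\pi(\bar\tau)=i(\bar\tau)=\tau$.

The next lemma says that $\Sigma^2_1(A^*)$ statements pass down from $D$ to
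generic extensions of $\bar M[h]$.
Its proof is the argument of Goldberg and Hathaway \cite{gh}.

\begin{lemma}
\label{downward}
Let $(\xi,q,\sigma)\in\bar\tau$.
Then in $N[h]$, the condition $q$ forces that $\sigma\notin p[T]$.
\end{lemma}
\begin{proof}
Suppose not.
Then there is a $g\subseteq\Col(\omega,\xi)$ that contains $q$ and is
generic over $V[h]$, with $V[h][g]$ a small extension, such that
$x:=\sigma_g$ is in $p[T]$.
So $x\in U$.
Let $N'=N[h][g]$ and $M'=\bar M[h][g]$.
By Lemma~\ref{fullness}, these two models have the same sets of rank less
than $\bar\lambda$.

In $D$ there is a set of reals that codes the satisfaction relation of some
$\langle\HC^*,\in,A^*,B\rangle$ in which $\varphi[x]$ holds.
Being such a set is a first order property.
So by Fact~\ref{basis_fact} we may fix $B$ such that
\begin{equation}\label{witness}
\langle\HC^*,\in,A^*,B\rangle\models\varphi[x]
\end{equation}
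and the satisfaction relation of this structure is $\Delta^2_1(A^*,x)$ in
the codes.
By Lemma~\ref{definable_trees}, that relation is the projection of a tree
definable in $D_0$ from $A^*$ and $x$.
Both $A^*$ and $x$ are definable from $W_\infty$, $h\times g$, and elements
of $\bar V$.
So the tree is in $N'$ by Lemma~\ref{vopenka}.

Thus every subset of $\R^*$ that is definable over
$\langle\HC^*,\in,A^*,B\rangle$ from a real of $N'$ is the projection of a
tree in $N'$.
If such a set is nonempty, then it meets $N'$.
By the Tarski--Vaught test,
\begin{equation}\label{tv}
\langle\HC^{M'},\in,A^*\cap M',B\cap M'\rangle
\preceq\langle\HC^*,\in,A^*,B\rangle.
\end{equation}

Next we show that $B\cap M'$ is ${<}\bar\lambda$-universally Baire in $M'$.
Fix trees in $N'$ for $B$ and its complement, and let
$\zeta<\bar\lambda$ be infinite.
Every condition in $\Col(\omega,\zeta)$ belongs to an $N'$-generic filter
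in $\HC^*$, and the reals of the resulting extension are in $\R^*$.
So in $N'$, $\Col(\omega,\zeta)$ forces that the two trees project to
complements.
By taking a Skolem hull in $N'$, we find subtrees of size at most
$(2^\zeta)^{N'}<\bar\lambda$ with the same property.
Isomorphic copies of these have rank less than $\bar\lambda$.
So they are in $M'$, and they have the same property there.

Finally, $A^*\cap M'$ is the reinterpretation of $\pi^{-1}(A)$ in $M'$.
To see this, let $T_0,T_1$ witness in $\bar M[h]$ that $\pi^{-1}(A)$ is
${<}\bar\lambda$-universally Baire.
Then $\pi(T_0)$ and $\pi(T_1)$ project in $\R^*$ to $A^*$ and its
complement, and $p[T_k]\subseteq p[\pi(T_k)]$ for $k<2$.

By (\ref{witness}) and (\ref{tv}), $M'$ has a
${<}\bar\lambda$-universally Baire witness for $\varphi[x]$.
But $\bar\tau$ satisfies Definition~\ref{def_tau} in $\bar M[h]$, with
$\bar\lambda$ and $\pi^{-1}(A)$ in place of $\lambda$ and $A$.
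So $q$ forces over $\bar M[h]$ that there is no such witness.
Since $q\in g$, this is a contradiction.
\end{proof}

The last ingredient is a theorem of $\zfc$.
We will apply it in $V[h]$.

\begin{lemma}
\label{tree_lemma}
Let $i:P\to P^*$ be a definable elementary embedding between inner models
of $\zfc$.
Suppose that $i(\bar\lambda)=\lambda$ is a limit ordinal,
$V_\lambda\subseteq P^*$, and $V_{\bar\lambda+1}\cap P$ is countable.
Let $T\in P$ be a tree on $\omega\times\Ord$.
Then there is a tree $S$ such that:
\begin{itemize}
\item[1)] $p[S]\cap p[T]=\emptyset$ in every generic extension of $V$.
\item[2)] If $\xi<\lambda$ is infinite and $g$ is
$\Col(\omega,\xi)$-generic over $V$, then every real of $V[g]$ is in
$p[S]\cup p[i(T)]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mc{F}$ be the set of all $i(f)$, where $f\in P$ is a function from
$V_{\bar\lambda}^P$ to itself.
This is a countable set of functions from $V_\lambda$ to $V_\lambda$.
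Let $\langle(F_n,t_n):n<\omega\rangle$ enumerate
$\mc{F}\times{}^{<\omega}\omega$ so that the entries of $t_n$ are at most
$n$.
Let $S$ be the tree on $\omega\times V_\lambda$ whose branches are the
pairs $(x,u)$ that satisfy the following for all $n$, where we write $q_n$
for $u(2n+1)$:
\begin{itemize}
\item $u(0)=(\xi,\sigma)$, where $\xi$ is an infinite ordinal and $\sigma$
is a $\Col(\omega,\xi)$-name for a real.
\item $q_n\in\Col(\omega,\xi)$ and $q_{n+1}\le q_n$.
\item In $P^*$, $q_n$ forces that $\sigma\notin p[i(T)]$ and
$\sigma\restriction n=x\restriction n$.
\item If $u(n)$ is a dense open subset of $\Col(\omega,\xi)$, then
$q_n\in u(n)$.
\item $u(2n+2)=F_n(u\circ t_n)$.
\end{itemize}
By wellordering $V_\lambda$, we may regard $S$ as a tree on
$\omega\times\Ord$.

For 2), let $x\in V[g]$ be a real outside $p[i(T)]$.
Fix a name $\sigma\in V_\lambda$ for a real such that $\sigma_g=x$.
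Some condition in $g$ forces over $P^*$ that $\sigma\notin p[i(T)]$.
So we can build a branch $(x,u)$ by recursion, choosing each $q_n$
from $g$.

For 1), let $(x,u)$ be a branch of $S$ in some generic extension, and let
$Q$ be the range of $u$.
Then $Q$ is closed under forming finite sequences and under the functions
in $\mc{F}$. Let
$$H:=\{i(f)(z):z\in Q\mbox{ and }f\in P\mbox{ is a function on }
 V_{\bar\lambda}^P\}.$$
Since $P\models\zfc$, $H$ is an elementary substructure of $P^*$ that
contains the range of $i$.
Also $H\cap V_\lambda=Q$, because if $i(f)(z)\in V_\lambda$, then we may
assume that $f$ takes values in $V_{\bar\lambda}^P$.
Let $k:P'\to P^*$ be the inverse of the transitive collapse of $H$, and let
$i'=k^{-1}\circ i$.

Every dense open subset of $\Col(\omega,\xi)$ in $H$ is in $Q$, so it
contains some $q_n$.
Hence the conditions $k^{-1}(q_n)$ generate a filter $g'$ that is generic
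over $P'$.
By elementarity, $k^{-1}(\sigma)_{g'}=x$ and
$$P'[g']\models x\notin p[i'(T)].$$
Since $P'[g']$ is transitive, $x$ really is outside $p[i'(T)]$.
But $i'$ maps branches of $T$ to branches of $i'(T)$ and does not move the
real coordinate.
So $x\notin p[T]$.
\end{proof}

\begin{theorem}[Main Theorem]
\label{main_theorem}
Assume $\pfa$ and let $\lambda$ be a limit of Woodin cardinals.
Let $V[h]$ be a small extension by $\Col(\omega,\omega_1)$ and let $A$ be
${<}\lambda$-universally Baire in $V[h]$.
Let $U\subseteq\R^*$ be $\Sigma^2_1(A^*)$ in $D(V,\lambda)$.
Then there are trees $T,S\in V[h]$ such that
$$p[T]\cap\R^*=U\quad\mbox{and}\quad p[S]\cap\R^*=\R^*\setminus U.$$
\end{theorem}
\begin{proof}
We may assume that $A$ is self-scaled.
Since $D$ and $D(V,\lambda)$ agree about $\Sigma^2_1(A^*)$ statements, $U$
has the form fixed in Section~\ref{sec_guessing}.
So we have the objects constructed above, including the tree
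$T\in N[h]\subseteq V[h]$ and the embedding $i:N[h]\to N^*[h]$.

By Lemma~\ref{ultrapower}, $N^*[h]$ contains the $V_\lambda$ of $V[h]$.
Each member of $V_{\bar\lambda+1}^{N[h]}$ has a name in $N$ that is a
subset of $\bar V$.
By Lemma~\ref{fullness} these names are in $\bar M$, which is countable in
$V[h]$.
So Lemma~\ref{tree_lemma} applies in $V[h]$ to $i$ and $T$.
Let $S\in V[h]$ be the tree it gives.
Then $p[S]\cap U=\emptyset$.

Now let $x\in\R^*\setminus U$.
Fix an infinite $\xi<\lambda$, a small extension $V[h][g]$ with $g$
generic for $\Col(\omega,\xi)$ over $V[h]$, and a name $\sigma$ for a real,
of rank less than $\lambda$, such that $\sigma_g=x$.
In $V[h][g]$ there is no ${<}\lambda$-universally Baire witness $B$ for
$\varphi[x]$, since by (\ref{elem}) the set $B^*$ would show that $x\in U$.
So $(\xi,q,\sigma)\in\tau=i(\bar\tau)$ for some $q\in g$.
By Lemma~\ref{downward} and the elementarity of $i$, the condition $q$
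forces over $N^*[h]$ that $\sigma\notin p[i(T)]$.
Hence $x\notin p[i(T)]$, and so $x\in p[S]$.
\end{proof}

\begin{remark}
\label{ub_remark}
Every condition of a poset in $V_\lambda^{V[h]}$ belongs to a
$V[h]$-generic filter that gives a small extension.
So $T$ and $S$ witness that $U\cap V[h]$ is ${<}\lambda$-universally Baire
in $V[h]$, and $U=(U\cap V[h])^*$.
\end{remark}

\section{Wilson's conjecture}

Let $w(A)$ be the Wadge rank of $A$.
We use two standard consequences of $\ad+\tn{DC}_\R$
(see \cite{solovay} or \cite{larson_ad}).
First, $\theta(A)$ is the least member of the Solovay sequence above
$w(A)$.
Second, every set of reals of Wadge rank less than $\theta(A)$ is $\OD$
from $A$ and a real.

\begin{theorem}
\label{solovay_theorem}
Assume $\pfa$ and let $\lambda$ be a limit of Woodin cardinals.
Then for every $\alpha\le\omega_2^V$, the ordinal
$\theta_\alpha^{D(V,\lambda)}$ is defined and
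$$\theta_\alpha^{D(V,\lambda)}<\Theta^{D(V,\lambda)}\le\lambda^+.$$
In particular, Conjecture~\ref{wilson_conj} is true.
\end{theorem}
\begin{proof}
Wadge ranks, ordinal definability, $\Theta$, and the Solovay sequence will
be computed in $D(V,\lambda)$.
In $V[G]$, the set $\R^*$ is a surjective image of $\lambda$ and
$(\lambda^+)^V$ is a cardinal.
So $\Theta\le\lambda^+$.

Fix a small extension $V[h]$ by $\Col(\omega,\omega_1)$.
Let $\Gamma=\Hom_{<\lambda}^{V[h]}$ and
$$\Omega:=\sup\{w(A^*):A\in\Gamma\}.$$
In some larger small extension, $\Gamma$ is countable.
There the join of the reinterpretations of all members of $\Gamma$ is a set
$B\in\Hom_{<\lambda}$.
So $\Omega\le w(B^*)<\Theta$.

We claim that for every $A\in\Gamma$ there is some $F\in\Gamma$ with
$\theta(A^*)\le w(F^*)$.
We may assume that $A$ is self-scaled. Let
$$R:=\{(x,y)\in\R^*\times\R^*:
 y\mbox{ is not $\OD$ from $A^*$ and $x$}\}.$$
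By $\ad$, every section $R_x$ is nonempty.
By Fact~\ref{basis_fact}, the complement of $R$ is $\Sigma^2_1(A^*)$.
So by Theorem~\ref{main_theorem} and Remark~\ref{ub_remark}, $R=R_0^*$ for
some $R_0\in\Gamma$.
Since $R_0$ has a scale in $\Gamma$, it is uniformized by a function $F$
whose graph is in $\Gamma$.
By (\ref{elem}), $F^*$ is a total function that uniformizes $R$.
If $F^*$ were $\OD$ from $A^*$ and a real $x$, then $F^*(x)$ would be as
well, contradicting $(x,F^*(x))\in R$.
So $\theta(A^*)\le w(F^*)$, as claimed.

Taking $A=\emptyset$, we already have $\theta_0\le\Omega<\Theta$.
This proves Conjecture~\ref{wilson_conj}.

The claim also shows that $\Omega$ is a limit of members of the Solovay
sequence.
So $\Omega=\theta_\beta$ for some limit ordinal $\beta$.
By Remark~\ref{symmetric}, both the Solovay sequence and the function
$A\mapsto w(A^*)$ on $\Gamma$ are in $V[h]$.
Since $\Gamma$ is closed under countable joins in $V[h]$, the cofinality of
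$\Omega$ is uncountable there.
Hence $\beta$ is uncountable in $V[h]$, which means that
$\beta\ge\omega_2^V$.
So $\theta_\alpha\le\Omega<\Theta$ for all $\alpha\le\omega_2^V$.
\end{proof}

\begin{remark}
The proof shows that all sets of reals of Wadge rank at most
$\theta_{\omega_2^V}$ are Suslin-co-Suslin in $D(V,\lambda)$.
It applies without change to the old derived model $D$.
\end{remark}

\section{Generic absoluteness after collapsing $\omega_1$}
\label{sec_global}

We now let $\lambda$ vary.

\begin{theorem}
\label{global_theorem}
Assume $\pfa$ and that there is a proper class of Woodin cardinals.
Let $h$ be $\Col(\omega,\omega_1)$-generic over $V$.
In $V[h]$, every set of reals that is $(\Sigma^2_1)^{\tn{uB}}$ in a
universally Baire parameter is universally Baire.
Its reinterpretation in any generic extension of $V[h]$ is defined there
by the same formula from the reinterpreted parameter.
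\end{theorem}
\begin{proof}
Fix the parameter $A\in V[h]$ and the formula $\varphi$.
For each $\xi$ there is some $\xi'$ such that, in every extension by a
poset in $V_\xi$, all ${<}\xi'$-universally Baire sets are universally
Baire.
So there are arbitrarily large limits of Woodin cardinals $\lambda$ such
that, in every extension by a poset in $V_\lambda$, the class
$\Hom_{<\lambda}$ consists exactly of the universally Baire sets.

Fix such a $\lambda$.
By forcing over $V[h]$, choose $G$ so that $V[h]$ is a small extension.
Let $U$ be the $\Sigma^2_1(A^*)$ set given by $\varphi$, and let
$T,S\in V[h]$ be the trees of Theorem~\ref{main_theorem}.
Let $V'\supseteq V[h]$ be a small extension and let $x\in\R^{V'}$.
By Fact~\ref{dm_fact} and (\ref{elem}), $x\in U$ iff $V'$ has a
universally Baire witness for $\varphi[x]$ relative to the reinterpretation
of $A$.
As in Remark~\ref{ub_remark}, it follows that every poset of size
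$<\lambda$ in $V[h]$ forces that $T$ and $S$ project to the
$(\Sigma^2_1)^{\tn{uB}}$ set defined by $\varphi$ and to its complement.
Since $\lambda$ can be arbitrarily large, we are done.
\end{proof}

Goldberg and Hathaway \cite{gh} show that generic
$(\forall^\R)(\Sigma^2_1)^{\tn{uB}}$ absoluteness fails under the axiom
``$V$ = Ultimate $L$.''
Under $\pfa$, one collapse gives even the two-step version studied in
\cite{wilson_ub}:

\begin{cor}
Assume $\pfa$ and that there is a proper class of Woodin cardinals.
Let $h$ be $\Col(\omega,\omega_1)$-generic over $V$.
Then $(\forall^\R)(\Sigma^2_1)^{\tn{uB}}$ statements with real parameters
are absolute between any generic extension of $V[h]$ and any further
generic extension.
\end{cor}
\begin{proof}
Let $\psi(x,y)$ be a $(\Sigma^2_1)^{\tn{uB}}$ formula.
By Theorem~\ref{global_theorem}, there is a tree $S\in V[h]$ that projects
to $\{(x,y):\neg\psi(x,y)\}$ in both extensions.
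For a real $x$ of the first extension, $(\forall y)\,\psi(x,y)$ holds in
either model iff the section $S_x$ is wellfounded.
Wellfoundedness is absolute.
\end{proof}

\end{document}
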